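\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\Der{\operatorname{Der}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}

\keywords{zero-dimensional complete intersection, Tjurina number, Christophersen's conjecture, logarithmic vector field}
\subjclass[2020]{Primary 32S05; Secondary 13N15, 14B07, 32S25}

\begin{document}

\title[The Tjurina number of a fat point]{Christophersen's conjecture for complete intersections of embedding dimension at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the local algebra of a finite map germ $f\colon(\C^n,0)\to(\C^n,0)$ of rank zero, with $n\le5$. We prove that $\dim_\C\Der(A)\ge\dim_\C A-1$, with equality only for $n=1$. This establishes both parts of Christophersen's conjecture for these algebras. Equivalently, the Tjurina number of $A$ is at least its Milnor number. No homogeneity is assumed. The result is deduced from a lower bound for $\tau(A)-\mu(A)$, valid for all $n\ge3$, in terms of the resolution of the surface cut out by $n-2$ general equations of $A$.
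\end{abstract}

\maketitle

\section{Introduction}

Two basic invariants of an isolated complete intersection singularity (ICIS) are its Milnor number $\mu$, which counts the vanishing cycles, and its Tjurina number $\tau$, which counts the parameters of a miniversal deformation. In positive dimension one always has $\mu\ge\tau$, by the work of Greuel \cite{Greuel} and of Looijenga and Steenbrink \cite{LS}. In dimension zero it is the opposite inequality that is expected. A zero-dimensional ICIS is given by an algebra $A=\OO_n/\langle f_1,\dots,f_n\rangle$ of finite dimension $\ell$, where $\OO_n$ is the ring of holomorphic function germs on $(\C^n,0)$. Its Milnor fibre consists of $\ell$ points, so $\mu(A)=\ell-1$. Its Tjurina number $\tau(A)$ is the dimension of the Lie algebra $\Der(A)$, and hence of the group $\Aut(A)$. We refer to \cite{Aleksandrov} for a study of these two invariants in dimension zero.

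In 2016 Christophersen conjectured that every local algebra $A$ of finite dimension $\ell$ satisfies $\dim_\C\Der(A)\ge\ell-1$, and that equality forces $A\cong\C[t]/\langle t^\ell\rangle$ (see \cite{Lopatkin,Stasenko}). For positively graded Gorenstein algebras the multiples of the Euler field give the inequality, and D\'iaz and Liendo \cite{DL} have settled the monomial case. Recently Lopatkin \cite{Lopatkin} proved the inequality when the fifth power of the maximal ideal vanishes, but showed that both parts of the conjecture fail in general. For instance, he found a Gorenstein counterexample of length $31752$ and embedding dimension $127$, which is far from being a complete intersection. For complete intersections the conjectured inequality reads $\tau\ge\mu$. It holds in two variables as a consequence of a theorem of Brian\c con \cite{Briancon}. To our knowledge it was open already in three variables.

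The purpose of this paper is to prove that every zero-dimensional ICIS of embedding dimension $n$, with $2\le n\le5$, satisfies
\begin{equation}\label{main}
\tau(A)>\mu(A).
\end{equation}
Thus both parts of the conjecture hold for complete intersections in at most five variables. We obtain \eqref{main} from an estimate which is valid for every $n\ge3$. Let $(X,0)$ be the surface defined by $n-2$ general linear combinations of the equations of $A$, and let $p_g$ be its geometric genus. On the minimal resolution, let $K$ be the canonical class, $-B$ the sum of the self-intersections of the exceptional curves, and $C$ the sum of the curves with odd coefficient in the canonical cycle. Then
\begin{equation}\label{general}
2\bigl(\tau(A)-\mu(A)\bigr)\ge(25-2n)\Bigl(p_g+\frac{K^2}{8}\Bigr)+B+\frac{2n-1}{8}\,C^2 .
\end{equation}
For $n\le5$ we show that the right hand side is positive, using Enokizono's inequality for the signature of the Milnor fibre \cite{Enokizono}. For $6\le n\le12$ we obtain \eqref{main} only under the extra assumption $C=0$. We do not settle the conjecture for arbitrary complete intersections with $n\ge6$.

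The derivations of $A$ are found among the vector fields which are tangent to $X$ modulo the ideal of $A$, as the kernel of evaluation on the two remaining equations. This evaluation takes values in the symplectic space $A^2$. We show that conditions of vanishing along two complementary parts of the canonical cycle lead to orthogonal images, and we count the fields satisfying them by the Riemann--Roch theorem. The count rests on the duality between the Tjurina module of $X$ and the module of tangent vector fields modulo the trivial ones; compare \cite{Greuel} and, for hypersurfaces, \cite{NOPT}. We also use Wahl's formula for the Tjurina number of a surface \cite{Wahl81}.

\section{Derivations and the general surface}

Let $A=\OO_n/I$, where $I=\langle f_1,\dots,f_n\rangle$ has finite colength $\ell$ and is contained in the square of the maximal ideal. All dimensions are taken over $\C$. The Jacobian matrix of $f=(f_1,\dots,f_n)$ defines an endomorphism of $A^n$. Its kernel is $\Der(A)$, and $\tau(A)$ is by definition the dimension of its cokernel. Hence $\tau(A)=\dim\Der(A)$.

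Let $\Delta$ be the Jacobian determinant of $f$. The Grothendieck residue is the linear form
\begin{equation}\label{residue}
\lambda\colon A\to\C,\qquad \lambda(a)=\lim_{y\to0}\sum_{f(x)=y}\frac{a(x)}{\Delta(x)},
\end{equation}
where $y$ runs through regular values of $f$. The pairing $(a,a')\mapsto\lambda(aa')$ on $A$ is non-degenerate \cite[Chapter 5]{GH}.

Until Corollary \ref{principal} we assume $n\ge3$, and we put $r=n-2$. When taking cohomology, we regard germs as the spectra of their local rings and resolutions as projective schemes over them.

Choose a log resolution $\rho\colon P\to(\C^n,0)$ of $I$ which is an isomorphism away from the origin. Thus $I\OO_P$ is invertible and $H=\rho^{-1}(0)_{\mathrm{red}}$ is a simple normal crossing divisor. We have a morphism
\[
\Phi=(f_1:\dots:f_n)\colon P\to\PP^{n-1}.
\]
We replace $f_1,\dots,f_n$ by general linear combinations. By generic transversality, the restriction of $\Phi$ to each intersection of components of $H$ is then transverse both to the line $\Lambda=\{y_1=\dots=y_r=0\}$ and to the point $p=(0:\dots:0:1)$. We write
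\[
\phi=(f_1,\dots,f_r),\qquad g=f_{n-1},\qquad h=f_n,\qquad X=\phi^{-1}(0).
\]
Then $\widetilde X=\Phi^{-1}(\Lambda)$ is a smooth surface, $\widetilde E=\widetilde X\cap H$ is a simple normal crossing curve, and $\widetilde X\smallsetminus\widetilde E$ is identified with $U=X\smallsetminus\{0\}$. In particular $(X,0)$ is a two-dimensional ICIS of embedding dimension $n$, so it is normal and Gorenstein. We call it the \emph{general surface} of $A$. Note that $A=\OO_X/\langle g,h\rangle$.

Let $T=\OO_X^r/d\phi(\OO_X^n)$ be the Tjurina module of $X$, which has dimension $\tau(X,0)$. We put
\[
w=\dim\frac{T}{\langle g,h\rangle T},\qquad
V=\{\xi\in\OO_X^n\,;\ d\phi(\xi)\in\langle g,h\rangle\OO_X^r\}.
\]

\begin{defi}
Two subspaces $V_1,V_2\subset V$ are \emph{orthogonal} if
\[
\lambda\bigl(dg(\xi)\,dh(\eta)-dh(\xi)\,dg(\eta)\bigr)=0\quad\text{for all }\xi\in V_1,\ \eta\in V_2 .
\]
\end{defi}

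\begin{lem}\label{linear}
If $V_1,V_2\subset V$ are orthogonal subspaces of finite codimension, then
\[
2\tau(A)\ge2\ell+\bigl(w-\dim V/V_1\bigr)+\bigl(w-\dim V/V_2\bigr).
\]
\end{lem}

\begin{proof}
The image $\overline V$ of $V$ in $A^n$ is the kernel of $d\phi\colon A^n\to A^r$. The cokernel of this map has dimension $w$, so $\dim\overline V=2\ell+w$. The evaluation map $(dg,dh)\colon\overline V\to A^2$ has kernel $\Der(A)$. If $W_i\subset A^2$ is the image of $V_i$, we obtain
\[
\tau(A)\ge2\ell+w-\dim V/V_i-\dim W_i,\qquad i=1,2.
\]
The spaces $W_1$ and $W_2$ are orthogonal for the non-degenerate form $((a,b),(a',b'))\mapsto\lambda(ab'-ba')$ on $A^2$. Hence $\dim W_1+\dim W_2\le2\ell$, and it remains to add the two inequalities.
\end{proof}

To construct orthogonal subspaces we use the minimal good resolution $Y\to X$, that is, the minimal one among the resolutions whose reduced exceptional curve $E=\sum E_i$ has simple normal crossings. By a \emph{cycle} we mean an integral combination of the $E_i$, not necessarily effective. We denote by $S=\Theta_Y(-\log E)$ the sheaf of vector fields tangent to $E$.

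Let $\varpi$ be the nowhere vanishing $2$-form on $U$ determined by
\[
df_1\wedge\dots\wedge df_r\wedge\varpi=dx_1\wedge\dots\wedge dx_n .
\]
On $U$ we have $dg\wedge dh=\Delta\,\varpi$. The divisor of $\varpi$ on $Y$ is a cycle $K_Y$, and $Z_K=-K_Y$ is the canonical cycle. As a section of $\Omega^2_Y(\log E)$, the form $\varpi$ has divisor $E-Z_K$.

The resolution $\widetilde X\to X$ factors through a morphism $\sigma\colon\widetilde X\to Y$. Logarithmic forms pull back to logarithmic forms, so $\Theta_{\widetilde X}(-\log\widetilde E)\subset\sigma^*S$. Let $j\colon U\to\widetilde X$ be the inclusion. Writing vector fields in the basis $\partial/\partial x_1,\dots,\partial/\partial x_n$, we define
\[
\EE=\Theta_P(-\log H)|_{\widetilde X}+\sigma^*S\ \subset\ j_*\OO_U^n .
\]

\begin{lem}\label{lifting}
\begin{enumerate}
\item There is an exact sequence
\[
0\longrightarrow\sigma^*S\longrightarrow\EE\stackrel{d\phi}{\longrightarrow}(I\OO_{\widetilde X})^{\oplus r}\longrightarrow0 .
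\]
\item Near each point of $\Phi^{-1}(p)\cap H$, the map
\[
df\colon\Theta_P(-\log H)\to(I\OO_P)^{\oplus n}
\]
is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Near a point of $\widetilde E$, one of the functions $g,h$ generates $I\OO_P$. Call it $u$, and put $s_i=f_i/u$ for $i\le r$. By transversality, $s_1,\dots,s_r$ and local equations of the components of $H$ are part of a coordinate system, and $\widetilde X=\{s_1=\dots=s_r=0\}$. For a vector field $\nu$ on $P$ we have $\nu(f_i)=u\,\nu(s_i)$ on $\widetilde X$. Therefore $d\phi$ maps $\Theta_P(-\log H)|_{\widetilde X}$ onto $(I\OO_{\widetilde X})^{\oplus r}$, with kernel $\Theta_{\widetilde X}(-\log\widetilde E)$. This kernel is contained in $\sigma^*S$, and $d\phi$ vanishes on $\sigma^*S$. The sequence follows.

(2) By transversality to $p$, the divisor $H$ is smooth at such a point, and its local equation $z$ together with the functions $s_i=f_i/h$, $i<n$, forms a coordinate system. Moreover, $h$ is a unit times a positive power of $z$. Hence $ds_1,\dots,ds_{n-1},dh/h$ is a basis of $\Omega^1_P(\log H)$. Since $df_i/h=ds_i+s_i\,dh/h$ for $i<n$, the forms $df_1/h,\dots,df_n/h$ are also a basis.
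\end{proof}

For a cycle $D$ we set
\begin{align*}
V(D)&=V\cap H^0\bigl(\widetilde X,\EE(-\sigma^*D)\bigr),&
\fa_D&=H^0(Y,\OO_Y(-D))\subset\OO_X,\\
e(D)&=\dim H^1_E(Y,S(-D)),& q(D)&=\dim\OO_X/\fa_D .
\end{align*}
Both $q(D)$ and $e(D)$ are finite (for the latter, see \eqref{duality} below).

\begin{prop}\label{orthogonal}
If $D+D'=Z_K$, then $V(D)$ and $V(D')$ are orthogonal.
\end{prop}

\begin{proof}
Let $\xi\in V(D)$ and $\eta\in V(D')$, and put $a=(dg\wedge dh)(\xi,\eta)\in\OO_X$. Fix a point $x\in\Phi^{-1}(p)\cap H$. By Lemma \ref{lifting}(2), near $x$ there is a section $\xi_1$ of $\EE(-\sigma^*D)$ such that
\[
d\phi(\xi_1)=d\phi(\xi),\qquad dg(\xi_1)=dh(\xi_1)=0 .
\]
By Lemma \ref{lifting}(1), $\xi_0=\xi-\xi_1$ is a section of $\sigma^*(S(-D))$. In the same way we obtain from $\eta$ a section $\eta_0$ of $\sigma^*(S(-D'))$. Then
\[
a=(dg\wedge dh)(\xi_0,\eta_0)=\Delta\cdot\varpi(\xi_0,\eta_0).
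\]
Since $(E-Z_K)+D+D'=E$, the function $\varpi(\xi_0,\eta_0)$ is a section of $\OO_{\widetilde X}(-\sigma^*E)$. So $a/\Delta$ is holomorphic on $\widetilde X$ near $x$, and it vanishes at $x$.

We now compute \eqref{residue} along $y=(0,\dots,0,t)$. The $\ell$ points of $f^{-1}(y)$ lie on $\Phi^{-1}(p)$, and they approach the finite set $\Phi^{-1}(p)\cap H$ as $t\to0$. For small $t\ne0$ they are regular points of $f$, by Lemma \ref{lifting}(2). Every term of the sum tends to zero, so $\lambda(a)=0$.
\end{proof}

\begin{prop}\label{codimension}
For every cycle $D$,
\[
w-\dim\frac{V}{V(D)}\ \ge\ \dim\frac{T}{\fa_D\langle g,h\rangle T}-2r\,q(D)-e(D).
\]
\end{prop}

\begin{proof}
Put $M=d\phi(\OO_X^n)$, $N=\langle g,h\rangle\OO_X^r$ and
\[
V'=\{\xi\in\OO_X^n\,;\ d\phi(\xi)\in\fa_DN\}.
\]
We have an exact sequence
\[
0\longrightarrow\frac{V}{V'}\stackrel{d\phi}{\longrightarrow}\frac{N}{\fa_DN}\longrightarrow\frac{\OO_X^r}{M+\fa_DN}\longrightarrow\frac{\OO_X^r}{M+N}\longrightarrow0 .
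\]
The module $N$ has $2r$ generators, so $\dim N/\fa_DN\le2r\,q(D)$. It follows that
\[
w-\dim\frac{V}{V'}\ge\dim\frac{T}{\fa_D\langle g,h\rangle T}-2r\,q(D).
\]
It remains to see that $V'\cap V(D)$ has codimension at most $e(D)$ in $V'$.

Let $\xi\in V'$. Then $d\phi(\xi)$ is a global section of $(I\OO_{\widetilde X})^{\oplus r}(-\sigma^*D)$, so by Lemma \ref{lifting}(1) it lifts locally to $\EE(-\sigma^*D)$. The difference between $\xi$ and a local lifting is a section of $j_*\Theta_U$, well defined modulo $\sigma^*(S(-D))$. This gives a linear map
\[
V'\longrightarrow H^0\Bigl(\widetilde X,\frac{j_*\Theta_U}{\sigma^*(S(-D))}\Bigr)=H^1_{\widetilde E}\bigl(\widetilde X,\sigma^*(S(-D))\bigr)
\]
whose kernel is contained in $V(D)$. Since $R\sigma_*\OO_{\widetilde X}=\OO_Y$, the target is isomorphic to $H^1_E(Y,S(-D))$.
\end{proof}

\section{The Tjurina module of the surface}

In this section we bound from below the first term on the right in Proposition \ref{codimension}. We have no direct control of $e(D)$, but it will reappear with the opposite sign.

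We use two standard facts about resolutions of normal surface singularities (see \cite{Wahl75}). The first is the Grauert--Riemenschneider theorem, $H^1(Y,\omega_Y)=0$. The second is the duality
\begin{equation}\label{duality}
\dim H^1_E(Y,\FF)=h^1(Y,\FF^\vee\otimes\omega_Y),
\end{equation}
valid for every locally free sheaf $\FF$. For a cycle $D$ we write $\chi(D)=-\frac12D\cdot(D+K_Y)$ and
\[
c(\FF,D)=\dim\frac{H^0(U,\FF)}{H^0(Y,\FF(-D))}+h^1(Y,\FF(-D)).
\]
If $G$ is an effective cycle, the cohomology sequence of
\[
0\to\FF(-D-G)\to\FF(-D)\to\FF(-D)|_G\to0
\]
shows that $c(\FF,D+G)-c(\FF,D)$ is the Euler characteristic of $\FF(-D)|_G$. By the Riemann--Roch theorem on $G$, it follows that for every cycle $D$
\begin{equation}\label{RR}
c(\FF,D)=c(\FF,0)+\operatorname{rank}(\FF)\,\chi(D)+c_1(\FF)\cdot D .
\end{equation}

\begin{lem}\label{clifford}
If $D+D'=Z_K$, then $q(D)+q(D')\le p_g+\chi(D)$.
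\end{lem}

\begin{proof}
For $\FF=\OO_Y$, formula \eqref{RR} reads
\[
q(D)+h^1(\OO_Y(-D))=p_g+\chi(D).
\]
By \eqref{duality}, $h^1(\OO_Y(-D))$ is the dimension of $H^1_E(Y,\OO_Y(-D'))$. This space contains $H^0(U,\OO_U)/\fa_{D'}$, which has dimension $q(D')$.
\end{proof}

The next result is Wahl's formula for the dimension of a smoothing component of a Gorenstein surface singularity, in the case of an ICIS.

\begin{thm}[{\cite[Theorem 3.13]{Wahl81}, see also \cite{Wahl15}}]\label{wahl}
Let $(X,0)$ be a two-dimensional ICIS with minimal good resolution $Y$. Then
\[
\tau(X,0)=h^1(Y,\Theta_Y)+10p_g+2K_Y^2 .
\]
\end{thm}

Put $B_Y=-\sum E_i^2$. The quotient $\Theta_Y/S$ is the sum of the normal bundles of the curves $E_i$. These have no sections, and by adjunction the first cohomology of the $i$-th one has dimension $\frac12(K_Y\cdot E_i-E_i^2)$. So Theorem \ref{wahl} can be written as
\begin{equation}\label{wahl2}
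\tau(X,0)-h^1(Y,S)=10p_g+2K_Y^2+\tfrac12(K_Y\cdot E+B_Y).
\end{equation}

We also need the equality $H^0(U,\Theta_U)=H^0(Y,S)$. Indeed, vector fields on $X$ lift to the minimal resolution \cite{BW}. There they are tangent to the exceptional curve, and hence vanish at its singular points. Since $Y$ is obtained by repeatedly blowing up such points, they lift to sections of $S$.

\begin{prop}\label{tjurina}
If $D+D'=Z_K$, then
\begin{align*}
\dim\frac{T}{\fa_D\langle g,h\rangle T}\ \ge\ {}&\tau(X,0)-h^1(Y,S)+D\cdot(D+2K_Y+E)\\
&+e(D)+q(D')-1 .
\end{align*}
\end{prop}

\begin{proof}
Let $\Omega=H^0(U,\Omega^1_U)$. Let $\Omega_0\subset\Omega$ be the submodule generated by $dx_1,\dots,dx_n$, and put
\[
\Omega(D')=H^0\bigl(Y,\Omega^1_Y(\log E)(-D')\bigr)\subset\Omega .
\]
The sequence $0\to\Theta_U\to\OO_U^n\to\OO_U^r\to0$ identifies $T$ with the kernel of $H^1(U,\Theta_U)\to H^1(U,\OO_U^n)$, that is, of $H^2_\fm(\Theta_X)\to H^2_\fm(\OO_X^n)$. Here $\Theta_X=H^0(U,\Theta_U)$ and $\fm$ is the maximal ideal of $\OO_X$. By local duality, this map is the Matlis dual of the restriction $\Hom(\OO_X^n,\omega_X)\to\Hom(\Theta_X,\omega_X)$. As $\omega_X=\OO_X\varpi$, the cokernel of the restriction is $\Omega/\Omega_0$. We obtain a perfect pairing
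\[
T\times\Omega/\Omega_0\to\C,\qquad(\kappa,\alpha)\mapsto\operatorname{tr}\bigl(\alpha(\kappa)\varpi\bigr),
\]
where $\operatorname{tr}\colon H^1(U,\omega_U)\to\C$ is the trace map. In particular $\dim\Omega/\Omega_0=\tau(X,0)$. Contraction with $\varpi$ identifies $\Omega/\Omega_0$ with the tangent vector fields modulo the trivial ones, so for $n=3$ this equality is the formula for the Tjurina number in \cite{NOPT}.

We claim that $\fa_D\langle g,h\rangle T$ pairs to zero with $\Omega(D')$. Twisting the sequence of Lemma \ref{lifting}(1) by $-\sigma^*D$, we see that every $\kappa\in\fa_D\langle g,h\rangle T$ is the restriction of a class in
\[
H^1\bigl(\widetilde X,\sigma^*(S(-D))\bigr)=H^1(Y,S(-D)).
\]
For $\alpha\in\Omega(D')$, the class $\alpha(\kappa)\varpi$ therefore comes from the first cohomology of the sheaf $\OO_Y(-Z_K)\varpi=\omega_Y$, which is zero. This proves the claim, and hence
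\begin{equation}\label{three}
\begin{split}
\dim\frac{T}{\fa_D\langle g,h\rangle T}&\ge\dim\frac{\Omega(D')+\Omega_0}{\Omega_0}\\
&=\tau(X,0)-\dim\frac{\Omega}{\Omega(D')}+\dim\frac{\Omega_0}{\Omega_0\cap\Omega(D')} .
\end{split}
\end{equation}

We first estimate the last term. Suppose that $a\in\fm$ vanishes to order exactly $k$ along $E_i$. Then $k\ge1$, and $da$ has order exactly $k$ along $E_i$ as a section of $\Omega_Y^1(\log E)$. So the kernel of $d\colon\OO_X\to\Omega_0/(\Omega_0\cap\Omega(D'))$ is contained in $\C+\fa_{D'}$, and
\begin{equation}\label{exact}
\dim\frac{\Omega_0}{\Omega_0\cap\Omega(D')}\ge q(D')-1 .
\end{equation}

For the middle term, put $G=Z_K-E+D'=-(D+2K_Y+E)$. Contraction with $\varpi$ gives
\[
S(-G)\cong\Omega^1_Y(\log E)(-D')\cong S(-D)^\vee\otimes\omega_Y .
\]
By \eqref{duality}, it follows that $c(S,G)=\dim\Omega/\Omega(D')+e(D)$. On the other hand, $c(S,0)=h^1(Y,S)$ and $c_1(S)=-K_Y-E$. Thus \eqref{RR} yields
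\[
c(S,G)=h^1(Y,S)-G\cdot(G+2K_Y+E)=h^1(Y,S)+G\cdot D .
\]
Therefore
\begin{equation}\label{middle}
\dim\frac{\Omega}{\Omega(D')}=h^1(Y,S)-D\cdot(D+2K_Y+E)-e(D).
\end{equation}
The proposition follows from \eqref{three}, \eqref{exact} and \eqref{middle}.
\end{proof}

\section{Main result and some consequences}

We now pass to the minimal resolution of the general surface $(X,0)$. Let $F_1,\dots,F_s$ be its exceptional curves and let $K=-\sum a_iF_i$ be the divisor of $\varpi$ on it. We put
\[
b_i=-F_i^2,\qquad B=\sum_{i=1}^sb_i,\qquad C=\sum_{a_i\text{ odd}}F_i,\qquad\varepsilon=p_g+\frac{K^2}{8}.
\]
The following theorem is the estimate \eqref{general}.

\begin{thm}\label{bound}
Let $A$ be a zero-dimensional ICIS of embedding dimension $n\ge3$. Then
\[
2\bigl(\tau(A)-\mu(A)\bigr)\ge(25-2n)\,\varepsilon+B+\frac{2n-1}{8}\,C^2 .
\]
\end{thm}

\begin{proof}
Let $D$ and $D'$ be cycles on $Y$ with $D+D'=Z_K$. By Propositions \ref{codimension} and \ref{tjurina} and by \eqref{wahl2},
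\begin{align*}
w-\dim\frac{V}{V(D)}\ge{}&10p_g+2K_Y^2+\tfrac12(K_Y\cdot E+B_Y)+D\cdot(D+2K_Y+E)\\
&+q(D')-2r\,q(D)-1 .
\end{align*}
The same holds with $D$ and $D'$ interchanged. Since $D\cdot D'=2\chi(D)$, we have
\[
D\cdot(D+2K_Y+E)+D'\cdot(D'+2K_Y+E)=-K_Y^2-K_Y\cdot E-4\chi(D).
\]
By Proposition \ref{orthogonal}, we may apply Lemma \ref{linear} to $V(D)$ and $V(D')$. As $\mu(A)=\ell-1$, this gives
\begin{align*}
2\bigl(\tau(A)-\mu(A)\bigr)\ge{}&20p_g+3K_Y^2+B_Y-4\chi(D)\\
&-(2r-1)\bigl(q(D)+q(D')\bigr).
\end{align*}
By Lemma \ref{clifford} and $r=n-2$, we conclude that
\begin{equation}\label{onY}
2\bigl(\tau(A)-\mu(A)\bigr)\ge(25-2n)p_g+3K_Y^2+B_Y-(2n-1)\chi(D).
\end{equation}

The surface $Y$ is obtained from the minimal resolution by successively blowing up singular points of the reduced exceptional curve. Suppose that the components of this curve have multiplicities $m_i$ at such a point, so that $\sum m_i\ge2$. The blow-up lowers the square of the canonical class by $1$, and it lowers the sum of the self-intersections by $1+\sum m_i^2\ge3$. Hence $3K_Y^2+B_Y\ge3K^2+B$.

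Finally, we take for $D$ the total transform of the integral cycle $\frac12(C-K)$. Then
\[
\chi(D)=-\tfrac18(C-K)\cdot(C+K)=\tfrac18(K^2-C^2),
\]
and the theorem follows from \eqref{onY}.
\end{proof}

In order to use this bound we need to know that $\varepsilon$ is not too small. This is provided by Enokizono's solution of Durfee's signature conjecture for complete intersections.

\begin{thm}[\cite{Enokizono}]\label{enokizono}
Let $(X,0)$ be a two-dimensional ICIS of embedding dimension $n$ with $p_g>0$, and let $s$ be the number of exceptional curves of its minimal resolution. Then the signature of its Milnor fibre is at most $-\frac{8}{3n-5}\,p_g-s$.
\end{thm}

By the formulas of Durfee \cite{Durfee} and Laufer \cite{Laufer}, this signature equals $-8p_g-K^2-s$. So Theorem \ref{enokizono} says that
\begin{equation}\label{epsilon}
\varepsilon\ge\frac{p_g}{3n-5}.
\end{equation}
If $p_g=0$, then $(X,0)$ is a rational double point and $K=0$, so \eqref{epsilon} still holds.

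\begin{lem}\label{positive}
If $3\le n\le5$, then $15\,\varepsilon+B+\frac98\,C^2>0$.
\end{lem}

\begin{proof}
If $C=0$, this follows from \eqref{epsilon} and $B>0$. Assume that $C\ne0$. Then $K\neq0$, so $p_g\ge1$. On the minimal resolution we have
\begin{equation}\label{adjunction}
0\le K\cdot F_i=a_ib_i-\sum_{k\ne i}a_k\,F_k\cdot F_i\qquad\text{for all }i.
\end{equation}
Since the exceptional curve is connected and negative definite, this implies that $a_i\ge1$ for all $i$. By \eqref{epsilon} we have $\varepsilon\ge p_g/10$, and therefore
\begin{equation}\label{KC}
K\cdot C\le\sum a_i\,K\cdot F_i=-K^2=8p_g-8\varepsilon\le72\,\varepsilon .
\end{equation}

Let $C_1,\dots,C_m$ be the connected components of $C$, and let $B_0$ be the sum of the $b_i$ for which $a_i$ is even. Distinct curves have non-negative intersection, so $B+C^2\ge B_0$. Each $C_k$ is reduced and connected, so adjunction gives $-C_k^2\le2+K\cdot C_k$. Together with \eqref{KC}, this shows that
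\[
15\,\varepsilon+B+\frac98\,C^2\ \ge\ 15\,\varepsilon+B_0-\frac{2m+K\cdot C}{8}\ \ge\ 6\,\varepsilon+B_0-\frac m4 .
\]
If all the $a_i$ are odd, then $m=1$, and we are done because $6\varepsilon\ge\frac35$.

Suppose now that some $a_i$ is even. Call $C_k$ \emph{large} if $K\cdot C_k\ge3$, and \emph{small} otherwise. By \eqref{KC} there are at most $24\,\varepsilon$ large components. So it suffices to show that the number of small components is less than $4B_0$.

By connectedness, each small component contains a curve $F_i$ which meets a curve $F_t$ with $a_t$ even. We choose one such pair and assign the component to $F_t$. By adjunction, $b_i\le2+K\cdot F_i\le4$, and $K\cdot F_i>0$ if $b_i=4$. Hence \eqref{adjunction} gives
\[
a_t\le a_ib_i-K\cdot F_i<4a_i .
\]
Suppose that $m_t>0$ components are assigned to $F_t$. Applying \eqref{adjunction} to $F_t$, we get $a_tb_t>m_ta_t/4$, that is, $m_t<4b_t$. This is also true when $m_t=0$. We conclude by summing over the non-empty set of indices $t$ with $a_t$ even.
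\end{proof}

We can now prove the main result.

\begin{cor}\label{principal}
Let $A$ be a local complete intersection $\C$-algebra of finite dimension $\ell$ and of embedding dimension $n\le5$. Then
\[
\dim\Aut(A)=\dim\Der(A)=\tau(A)\ \ge\ \mu(A)=\ell-1,
\]
with equality if and only if $A\cong\C[t]/\langle t^\ell\rangle$.
\end{cor}

\begin{proof}
If $n\le1$, then $A\cong\C[t]/\langle t^\ell\rangle$, and the fields $t^k\,\partial/\partial t$ with $1\le k<\ell$ form a basis of $\Der(A)$.

Let $n=2$. By Brian\c con's theorem \cite{Briancon}, the variety of ideals of colength $\ell$ in $\OO_2$ is irreducible of dimension $\ell-1$. The ideals contained in the square of the maximal ideal form a proper closed subset. So the orbit of $I$ under coordinate changes has dimension at most $\ell-2$. The tangent space to this orbit is the image of $\fm_A^{\oplus2}$ under the Jacobian matrix, where $\fm_A$ is the maximal ideal of $A$. It has dimension at least $2(\ell-1)-\tau(A)$, and hence $\tau(A)\ge\ell$.

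Let $3\le n\le5$. Since $\varepsilon\ge0$ and $C^2\le0$, Theorem \ref{bound} and Lemma \ref{positive} give
\[
2\bigl(\tau(A)-\mu(A)\bigr)\ge15\,\varepsilon+B+\tfrac98\,C^2>0 .\qedhere
\]
\end{proof}

The Milnor algebra of a function with an isolated critical point is a complete intersection, and its embedding dimension is the corank of the Hessian. We therefore have the following special case.

\begin{cor}
Let $\psi$ be a holomorphic function germ with an isolated critical point of corank at most $5$. Then the Lie algebra of derivations of its Milnor algebra has dimension at least $\mu(\psi)-1$. Equality holds exactly for the singularities of type $A_k$.
\end{cor}

In three and four variables, the difference $\tau-\mu$ grows at least linearly with the geometric genus of the general surface.

\begin{cor}
Let $A$ be a zero-dimensional ICIS of embedding dimension $n$. Then $\tau(A)-\mu(A)>\frac{19}{8}\,p_g$ if $n=3$, and $\tau(A)-\mu(A)>\frac{17}{14}\,p_g$ if $n=4$.
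\end{cor}

\begin{proof}
We have $-C^2\le B$, so $B+\frac{2n-1}{8}C^2>0$ for $n\le4$. Now apply Theorem \ref{bound} and \eqref{epsilon}.
\end{proof}

Up to embedding dimension twelve, the only negative term in Theorem \ref{bound} is the one which comes from rounding half of the canonical cycle. When this term is absent, we obtain the conjecture in that range.

\begin{cor}
Let $A$ be a zero-dimensional ICIS of embedding dimension $n$, with $6\le n\le12$. Assume that the canonical cycle on the minimal resolution of its general surface is divisible by $2$. Then $\tau(A)>\mu(A)$.
\end{cor}

\begin{proof}
Here $C=0$, $25-2n>0$ and $\varepsilon\ge0$, so $2(\tau(A)-\mu(A))\ge B>0$.
\end{proof}

\end{document}
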